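# Sharp Identification of Optimal Treatment Regimes in Proximal Causal Learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** When an observational study suffers from unmeasured confounding, proxy variables can still be used to learn treatment regimes. The regimes of Shen and Cui (2023) use only one of the two proxies in each covariate stratum, and whether a larger class can be identified was left open. We resolve this question. We attach a subspace to the observed law of covariates and treatment for each treatment level, and show that the value of every regime is identified when these subspaces vanish. The standard proximal assumptions force them to vanish if the confounder or one proxy is categorical and, under moment conditions, if the treatment proxy has Gaussian errors. For regular models, whose densities are positive and bounded, we give a necessary and sufficient condition for the value of a given regime to be identified. Finally, whenever both proxies have infinite support, we prove that the class of Shen and Cui is the largest one that the standard assumptions alone can identify.

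## 1 Introduction

Tailoring treatments to individual characteristics is a central goal in medicine and public policy. Most methods for learning an optimal individualized treatment regime (ITR) require that all confounders be measured (Murphy, 2003; Qian and Murphy, 2011), which is hard to defend in observational studies.

Proximal causal inference (Miao et al., 2018; Tchetgen Tchetgen et al., 2024; Cui et al., 2024) allows for an unmeasured confounder $U$. It divides the measured covariates into common causes $X$, treatment-inducing proxies $Z$ and outcome-inducing proxies $W$. In this framework, Qi et al. (2024) identify the value of ITRs based on $(X,Z)$ or on $(X,W)$. Shen and Cui (2023) enlarge these classes by letting $X$ decide which proxy is used. Wang et al. (2022), following Stensrud et al. (2024), add the naturally chosen treatment to $(X,Z)$.

Two questions remain from this line of work. Shen and Cui (2023, Section 6) ask whether their class can be enlarged under their model. Qi et al. (2024, Section 3.4) ask for a necessary and sufficient condition for identifying the treatment effect given all of $(X,W,Z)$. The closest result is due to Schott (2026), who identifies the interventional law of the outcome jointly with both proxies by postulating additional, extended bridge functions. That is a sufficient condition, and it does not tell us whether anything beyond the standard assumptions is needed.

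In this paper, we make three contributions. Firstly, we identify the globally optimal ITR under a condition on the observed law that needs no outcome bridge (Theorem 1). The condition is automatic in categorical and Gaussian models, including the simulation model of Shen and Cui. Secondly, for regular models within a covariate stratum, we characterize exactly which ITRs have an identified value for all outcome distributions (Theorem 2). This answers the question of Qi et al. in that setting. Thirdly, we show that no condition-free extension exists (Theorem 3). There is a law of covariates and treatment under which all standard assumptions hold and the identified ITRs are exactly those of Shen and Cui. At this law, two observationally equivalent models can reverse the sign of the value of every ITR of $(X,W,Z)$, by essentially the largest possible amount.

## 2 Methodology

### 2.1 Optimal individualized treatment regimes

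Let $A\in\mathcal A=\{-1,1\}$ be the treatment and write $I_a=\mathbb I\{A=a\}$. The potential outcomes $Y(1),Y(-1)$ are square-integrable, and larger outcomes are better. All variables take values in standard Borel spaces.

Let $\mathcal D$ be the class of all measurable ITRs $d(X,W,Z)\in\mathcal A$. Let $\mathcal D^+\supset\mathcal D$ be the class of ITRs $d(X,W,Z,A)$, which may also use the natural treatment. The value function is
$$V(d)=\sum_{a\in\mathcal A}\mathbb E[Y(a)\mathbb I\{d=a\}].$$
It is maximized over $\mathcal D$ by $d^*=\operatorname{sign}\tau$, where $\tau=\mathbb E[Y(1)-Y(-1)\mid X,W,Z]$ and $\operatorname{sign}0=1$.

A *model* is a joint law of $(U,X,W,Z,A,Y(1),Y(-1))$. Its *observed law* is that of $(X,W,Z,A,Y)$, and its *design* is that of $(X,W,Z,A)$. A quantity is *identified* in a class of models if it agrees in any two members with the same observed law. It is *identified at the design $Q$* if this holds for the members with design $Q$.

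### 2.2 Existing optimal ITRs for proximal causal inference

We number the standard assumptions as in Shen and Cui (2023). They are imposed for both values of $a$ and almost every $x$.

**Assumption 1.** $Y=Y(A)$, $\ \mathbb P(A=a\mid U,X)>0$, and $(Z,A)\perp(Y(a),W)\mid U,X$.

**Assumption 2.** For square-integrable $v$, $\ \mathbb E[v(U)\mid Z,A=a,X=x]=0$ implies $v(U)=0$.

**Assumption 3.** Some square-integrable $h(W,a,X)$ satisfies $\mathbb E[Y-h(W,a,X)\mid Z,A=a,X]=0$.

**Assumption 4.** For square-integrable $v$, $\ \mathbb E[v(U)\mid W,X=x]=0$ implies $v(U)=0$.

**Assumption 5.** Some square-integrable $I_aq(Z,a,X)$ satisfies $\mathbb E[I_aq(Z,a,X)\mid W,X]=1$.

**Remark 1.** Assumption 4 is usually stated conditionally on $A=a$, which amounts to multiplying $v$ by $\mathbb P(A=a\mid U,X=x)$. Our version implies the usual one. The converse holds if this probability is bounded away from zero, or if the usual version is imposed on all integrable $v$, as in Qi et al. (2024). In particular, our counterexamples satisfy the assumptions of Shen and Cui as they state them.

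Under Assumptions 1–5, Shen and Cui (2023) identify $V$ on the class
$$\mathcal D^\Pi_{\mathcal{ZW}}=\big\{\pi(X)d_z(X,Z)+(1-\pi(X))d_w(X,W)\big\},$$
where $\pi$ takes values in $\{0,1\}$ and $d_z,d_w$ take values in $\mathcal A$. They also construct a maximizer $d^{\bar\pi*}_{zw}$ of $V$ over this class. We write $\mathcal D^{\Pi+}_{\mathcal{ZW}}$ for the set of $d\in\mathcal D^+$ whose two sections $d(\cdot,\cdot,\cdot,\pm1)$ belong to $\mathcal D^\Pi_{\mathcal{ZW}}$.

### 2.3 Optimal decision-making based on all measured covariates

The regression of a function of $(Y(a),W,X)$ on $(Z,A,X)$ is observed on the arm $A=a$. We will see that it always lies in a known subspace, so it can be extrapolated to the other arm up to the members of that subspace which vanish on $A=a$.

Let $\mathcal H=L^2(Z,A,X)$ and $Tf=\mathbb E[f(W,X)\mid Z,A,X]$. Define
$$\mathcal M=\overline{\{Tf:f\in L^2(W,X)\}}\subset\mathcal H,\qquad \mathcal K_a=\{\nu\in\mathcal M:I_a\nu=0\}.$$
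These spaces depend only on the design. We denote the orthogonal projections onto them by $P_{\mathcal M}$ and $P_{\mathcal K_a}$.

Let $\mathcal F_a$ be the set of bounded $f(W,X)$ for which $Yf$ has an outcome bridge, that is, $\mathbb E[Yf-h_f\mid Z,A=a,X]=0$ for some $h_f\in L^2(W,X)$. Let $\mathcal S_a$ be the closed linear span in $L^2(X,W,Z,A)$ of the products $fg$, where $f(W,X)$ is bounded, $g\in\mathcal H$, and either $f\in\mathcal F_a$ or $g\perp\mathcal K_a$. The space $\mathcal S_a$ depends only on the observed law.

**Theorem 1.** *Suppose Assumptions 1 and 4 hold.*

*(a) For square-integrable $F(Y(a),W,X)$, put*
$$b=\mathbb E[F(Y(a),W,X)\mid Z,A,X],\qquad b^{\rm obs}=\mathbb E[I_aF(Y,W,X)\mid Z,A,X].$$
*Then, with convergence in $\mathcal H$,*
$$b-P_{\mathcal K_a}b=\sum_{j=0}^\infty(P_{\mathcal M}I_{-a})^jP_{\mathcal M}\,b^{\rm obs}.\tag{1}$$
*In particular, if $\mathcal K_a=\{0\}$, the joint law of $(Y(a),X,W,Z,A)$ is identified.*

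*(b) If Assumption 2 also holds, $V(d)$ is identified for every $d\in\mathcal D^+$ with $\mathbb I\{d=a\}\in\mathcal S_a$ for $a=\pm1$. Under Assumptions 1–5, this includes every $d\in\mathcal D^{\Pi+}_{\mathcal{ZW}}$.*

Part (b) contains the identification result of Shen and Cui. Using bridges for a family of functions in order to retain both proxies is in the spirit of Schott (2026). The new feature is the passage to closures, so that exact solutions are not required (see Example 3). The series (1) is the alternating projection scheme used for signal extrapolation by Youla (1978).

**Corollary 1.** *Under Assumptions 1 and 4, if $\mathcal K_1=\mathcal K_{-1}=\{0\}$, then $\tau$, $d^*$ and the value of every $d\in\mathcal D^+$ are identified. For every $d\in\mathcal D$, and in particular for $d=d^{\bar\pi*}_{zw}$,*
$$V(d^*)-V(d)=\mathbb E[\,|\tau|\,\mathbb I\{d\ne d^*\}]\ge0.$$

In two common situations, the condition of Corollary 1 follows from the standard assumptions.

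**Proposition 1.** *Under Assumptions 1 and 4, $\mathcal K_1=\mathcal K_{-1}=\{0\}$ in each of the following cases.*

*(a) Assumption 2 holds and at least one of $U,W,Z$ takes finitely many values.*

*(b) $Z\mid U,X,A\sim\mathcal N(\mu(U,X)+\alpha_A,\Sigma_A)$ for an arbitrary function $\mu$ and positive definite $\Sigma_{\pm1}$. Moreover, Assumption 5 holds, and $\mathbb E|q(Z,A,X)|^{2+\epsilon}$ and $\mathbb Ee^{\epsilon\|Z\|}$ are finite for some $\epsilon>0$.*

Case (a) rests on finite-dimensional linear algebra of the kind used by Kuroki and Pearl (2014) and Miao et al. (2018). In case (b), the single bridge $q$ generates all the bridges that are needed.

## 3 Sharpness of the Identification Results

### 3.1 A necessary and sufficient condition

In this subsection we work within one stratum of $X$ and drop $X$ from the notation. We call a model *regular* if its outcomes are bounded and the density ratios
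$$n_u=\frac{dP_{W\mid U=u}}{dP_W},\qquad k_u=\frac{dP_{Z,A\mid U=u}}{dP_{Z,A}}$$
exist, lie between two positive constants, and are strongly measurable as $L^\infty$-valued functions of $u$. The measurability requirement is automatic if $U$ is discrete, or if $n_u$ and $k_u$ are continuous functions on compact metric spaces.

In a regular model every $Tf$ is bounded. Let $\mathcal M^\infty$ be the closure of the range of $T$ in $L^\infty(Z,A)$, and put
$$\mathcal K_a^\infty=\{\nu\in\mathcal M^\infty:I_a\nu=0\}\subset\mathcal K_a.$$

**Theorem 2.** *Consider the class of regular models satisfying Assumptions 1–4, and let $Q$ be the design of any of them. For $d\in\mathcal D^+$, the following are equivalent.*

*(i) $V(d)$ is identified at $Q$.*

*(ii) For every $\nu\in\mathcal K_1^\infty\cup\mathcal K_{-1}^\infty$, the function $w\mapsto\mathbb E[d(w,Z,A)\nu(Z,A)]$ is $P_W$-almost everywhere constant.*

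*Moreover, $\tau$ is identified at $Q$ if and only if $\mathcal K_1^\infty=\mathcal K_{-1}^\infty=\{0\}$.*

Assumption 5 is a property of $Q$ alone, so Theorem 2 holds whether or not it is imposed.

### 3.2 The largest class identified by the standard assumptions

One might hope that Assumptions 1–5 always identify $d^*$, as they do in Proposition 1. The next theorem shows that they do not.

**Theorem 3.** *Let $\lambda_X,\lambda_W,\lambda_Z$ be probability measures, with neither $\lambda_W$ nor $\lambda_Z$ concentrated on a finite set, and let $0<\eta<1/2$. There is a design $Q_0$ with these marginals, equivalent to the product of its four marginals and compatible with Assumptions 1–5, such that the following hold.*

*(a) In the class of models satisfying Assumptions 1–5, the value of $d\in\mathcal D^+$ is identified at $Q_0$ if and only if $d\in\mathcal D^{\Pi+}_{\mathcal{ZW}}$ up to a null set. In particular, the value of $d\in\mathcal D$ is identified at $Q_0$ if and only if $d\in\mathcal D^\Pi_{\mathcal{ZW}}$ up to a null set.*

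*(b) Suppose $\lambda_W$ and $\lambda_Z$ are non-atomic. Then there are two models with design $Q_0$, outcomes in $\{-1,1\}$ and the same observed law, both satisfying Assumptions 1–5, whose value functions obey*
$$V'=-V\ \text{ on }\mathcal D,\qquad V=0\ \text{ on }\mathcal D^\Pi_{\mathcal{ZW}},\qquad \max_{d\in\mathcal D}V(d)>\tfrac12-\eta.$$

Proposition 1(a) and Theorem 3(a) form a dichotomy. Assumptions 1–5 guarantee identification on all of $\mathcal D$ if one proxy has finite support, and on nothing beyond $\mathcal D^\Pi_{\mathcal{ZW}}$ otherwise.

Part (b) shows that choosing the ITR with knowledge of the observed law does not help. Any $d\in\mathcal D$ that improves on $d^{\bar\pi*}_{zw}$ in one of the two models is worse by the same amount in the other.

**Remark 2.** The constant $1/2$ is optimal. If two models with $|Y(a)|\le1$ have the same observed law, then $|V(d)-V'(d)|\le2\,\mathbb P(A\neq d)$, which is the no-assumption bound of Manski (1990). The first two properties in (b) give $V'=-V$ and $V(-d)=-V(d)$. Hence $|V(d)|\le\min\{\mathbb P(A\ne d),\mathbb P(A=d)\}\le1/2$.

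The main step behind Theorems 2 and 3 is Lemma 1 in Appendix C. It shows that a latent variable representation meeting a closure condition can be made complete by a uniformly small perturbation that leaves the observed law *exactly* unchanged. Genericity and approximation results for completeness, in which the observed law is allowed to move, appear in Canay et al. (2013) and Andrews (2017). Our construction is motivated by complete biorthogonal systems that fail to be hereditarily complete (Markus, 1970; Baranov et al., 2013).

## 4 Examples

**Example 1 (size of the gain).** Let $X$ be absent and let $U$ be a fair sign. Obtain $W$ and $Z$ by flipping $U$ independently, with $\mathbb E[WU]=\eta$ and $\mathbb E[ZU]=1-\eta$, where $0<\eta<1/2$. Let $A$ depend on $U$ in any way that respects positivity, and put $Y(a)=aWU$. Assumptions 1–5 hold because the relevant $2\times2$ matrices are invertible.

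Here $V(d)=\mathbb E[dWU]$ and $\mathbb E[WU\mid Z]=\mathbb E[WU\mid W]=\eta$, so $V(d^{\bar\pi*}_{zw})=\eta$. By Proposition 1(a), $d^*$ is identified, and its value is at least $V(WZ)=1-\eta$. A decision-maker who also observed $U$ could attain only $1$.

**Example 2 (the simulation model of Shen and Cui).** In that model $(Z,W,U)$ is Gaussian given $(A,X)$, and $q-1$ is the exponential of a linear function. Thus Proposition 1(b) applies.

The extrapolation is explicit. With their parameters, $U$ given $(Z,A,X)$ is Gaussian with constant variance and mean $Z/2+A/16$ plus a function of $X$. Matching these conditional laws across arms gives
$$\mathbb E[Y(a)\mid X,W,Z=z,A=-a]=\mathbb E[Y\mid X,W,Z=z-a/4,A=a].$$

Gaussian regression also gives $\tau=s(X)(W+Z)/5+R$. Here $R$ is bounded for each fixed $X$, and $s(X)$ is the quantity they denote $b_a+2b_3(X)$. In their Scenarios 1, 3 and 5, $s(X)\ne0$ almost surely. Given $X$, the sign of $\tau$ is then not a function of one proxy alone, so $V(d^*)>V(d^{\bar\pi*}_{zw})$.

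**Example 3 (identification without exact bridges).** Let $U,\varepsilon,\varepsilon'$ be independent standard normal variables and let $A$ be an independent fair sign. Put $W=U+\varepsilon'$ and $Z=U+\sigma_A\varepsilon$, with $0<\sigma_{-1}<\sigma_1$. Proposition 1(b) applies with $q=2$, so the law of $(Y(a),W,Z,A)$ is identified for every outcome model obeying Assumption 1.

Exact bridges for this law can fail to exist on both sides. For $Y(a)=\mathbb I\{U>0\}$ there is no outcome bridge, because $\mathbb E[h(W)\mid U=u]$ is analytic in $u$. Writing $\varphi_\sigma$ for the $\mathcal N(0,\sigma^2)$ density, there is also no signed kernel $\kappa$ with
$$\int\varphi_{\sigma_1}(z'-u)\,\kappa(z,dz')=\varphi_{\sigma_{-1}}(z-u)\quad\text{for almost all }u.$$
Indeed, both sides would extend to entire functions of $u$. At $u=it$ the left side is $O(e^{t^2/(2\sigma_1^2)})$, whereas the right side has modulus proportional to $e^{t^2/(2\sigma_{-1}^2)}$.

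## 5 Discussion

Our results have several limitations. Firstly, Theorem 2 concerns regular models within a covariate stratum, whereas Theorems 1 and 3 allow arbitrary $X$. When densities may vanish, nonnegativity can itself restrict the latent structure, and we do not claim that our condition remains necessary. Secondly, Theorem 2 characterizes identification for all outcome distributions at a given design. A particular outcome distribution may permit more, as the sets $\mathcal F_a$ in Theorem 1(b) show. Thirdly, we have studied identification only. Estimating (1) can be ill-posed, and excess value bounds for the resulting ITR remain to be derived.

## References

Andrews, D. W. K. (2017). Examples of $L^2$-complete and boundedly-complete distributions. *Journal of Econometrics* 199.

Baranov, A., Belov, Y. and Borichev, A. (2013). Hereditary completeness for systems of exponentials and reproducing kernels. *Advances in Mathematics* 235.

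Canay, I. A., Santos, A. and Shaikh, A. M. (2013). On the testability of identification in some nonparametric models with endogeneity. *Econometrica* 81.

Cui, Y., Pu, H., Shi, X., Miao, W. and Tchetgen Tchetgen, E. (2024). Semiparametric proximal causal inference. *Journal of the American Statistical Association* 119.

Kuroki, M. and Pearl, J. (2014). Measurement bias and effect restoration in causal inference. *Biometrika* 101.

Manski, C. F. (1990). Nonparametric bounds on treatment effects. *American Economic Review* 80.

Markus, A. S. (1970). The problem of spectral synthesis for operators with point spectrum. *Mathematics of the USSR-Izvestiya* 4.

Miao, W., Geng, Z. and Tchetgen Tchetgen, E. (2018). Identifying causal effects with proxy variables of an unmeasured confounder. *Biometrika* 105.

Murphy, S. A. (2003). Optimal dynamic treatment regimes. *Journal of the Royal Statistical Society, Series B* 65.

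Qi, Z., Miao, R. and Zhang, X. (2024). Proximal learning for individualized treatment regimes under unmeasured confounding. *Journal of the American Statistical Association* 119. arXiv:2105.01187.

Qian, M. and Murphy, S. A. (2011). Performance guarantees for individualized treatment rules. *Annals of Statistics* 39.

Schott, C. (2026). Identifying interventional joint distributions via extended bridge functions. arXiv:2605.20007.

Shen, T. and Cui, Y. (2023). Optimal treatment regimes for proximal causal learning. *Advances in Neural Information Processing Systems* 36. arXiv:2212.09494.

Stensrud, M. J., Laurendeau, J. and Sarvet, A. L. (2024). Optimal regimes for algorithm-assisted human decision-making. *Biometrika* 111.

Tchetgen Tchetgen, E., Ying, A., Cui, Y., Shi, X. and Miao, W. (2024). An introduction to proximal causal inference. *Statistical Science* 39.

Wang, J., Shi, C. and Qi, Z. (2022). Blessing from human-AI interaction: super policy learning in confounded environments. arXiv:2209.15448.

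Youla, D. C. (1978). Generalized image restoration by the method of alternating orthogonal projections. *IEEE Transactions on Circuits and Systems* 25.

# Supplementary Material

## A Proofs of Theorem 1 and Corollary 1

**Part (a).** Let $g\in\mathcal H$ be orthogonal to $\mathcal M$, so that $\mathbb E[g\mid W,X]=0$. By Assumption 1, $\mathbb E[g\mid W,X]=\mathbb E[\mathbb E(g\mid U,X)\mid W,X]$. Assumption 4 then gives $\mathbb E[g\mid U,X]=0$. Using Assumption 1 again,
$$\mathbb E[gb]=\mathbb E\big[\mathbb E(g\mid U,X)\,\mathbb E\{F(Y(a),W,X)\mid U,X\}\big]=0.$$
Hence $b\in\mathcal M$.

Consistency gives $b^{\rm obs}=I_ab$, so $P_{\mathcal M}b^{\rm obs}=b-P_{\mathcal M}I_{-a}b$. The first $N$ terms of (1) therefore sum to $b-(P_{\mathcal M}I_{-a})^Nb$. By von Neumann's alternating projection theorem, the powers of a product of two orthogonal projections converge strongly to the projection onto the intersection of their ranges. Here that intersection is $\mathcal K_a$, which proves (1).

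If $\mathcal K_a=\{0\}$, then $\mathbb E[F(Y(a),W,X)g]=\mathbb E[bg]$ is identified for all indicators $F$ and $g$. This determines the joint law.

**Part (b).** For bounded $f$, put $b_f=\mathbb E[Y(a)f\mid Z,A,X]$, so that $\mathbb E[Y(a)fg]=\mathbb E[b_fg]$. If $g\perp\mathcal K_a$, this quantity is identified by (1).

If $f\in\mathcal F_a$, then $v=\mathbb E[Y(a)f-h_f\mid U,X]$ satisfies $\mathbb E[v\mid Z,A=a,X]=0$. Assumption 2 and positivity give $v=0$, so $b_f=Th_f$ is identified. The functional $S\mapsto\mathbb E[Y(a)S]$ is continuous on $L^2$, so it is identified on all of $\mathcal S_a$.

Assumption 3 says that $1\in\mathcal F_a$. Under Assumption 5, $1-I_aq\perp\mathcal M$. Also $I_aq$ and $I_a$ are orthogonal to $\mathcal K_a$. Hence both $I_1$ and $I_{-1}$ are orthogonal to $\mathcal K_a$. For $d\in\mathcal D^{\Pi+}_{\mathcal{ZW}}$, the indicator $\mathbb I\{d=a\}$ has the form
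$$g(Z,A,X)+f_1(W,X)I_1+f_{-1}(W,X)I_{-1}$$
with bounded $g,f_1,f_{-1}$, and so belongs to $\mathcal S_a$.

Corollary 1 follows from part (a) and the identity $V(d)=\mathbb E[Y(-1)]+\mathbb E[\tau\,\mathbb I\{d=1\}]$ for $d\in\mathcal D$. ∎

## B Proof of Proposition 1

**Part (a).** By Assumptions 2 and 4, $L^2(U\mid X=x)$ is finite-dimensional for almost every $x$. Let $\nu\in\mathcal K_a$ and $Tf_j\to\nu$. Along a subsequence, this convergence holds in $L^2(Z,A\mid X=x)$ for almost every $x$.

Each $Tf_j(\cdot,x)$ lies in the finite-dimensional space of functions $\mathbb E[v(U)\mid Z,A,X=x]$. So $\nu(\cdot,x)$ has this form too. It vanishes on $A=a$, and Assumption 2 forces $v=0$.

**Part (b).** Assumptions 4 and 5 give $\mathbb E[I_aq\mid U,X]=1$. With $\tilde q(z)=q(z,a,X)-1$, this reads $\mathbb E[I_a\tilde q(Z)\mid U,X]=\mathbb E[I_{-a}\mid U,X]$. For $N\sim\mathcal N(\theta,\Sigma)$, exponential tilting gives
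$$\mathbb E[e^{s^\top N}\psi(N-\Sigma s)]=\mathbb E[e^{s^\top N}]\,\mathbb E[\psi(N)].\tag{2}$$
Put $c_a(s)=\exp(s^\top\alpha_a+s^\top\Sigma_as/2)$ and
$$g_s=e^{s^\top Z}\left\{\frac{I_{-a}}{c_{-a}(s)}-\frac{I_a\,\tilde q(Z-\Sigma_as)}{c_a(s)}\right\}.$$
By (2), $\mathbb E[g_s\mid U,X]=0$.

Applying (2) with $\psi(z)=e^{s^\top z}\tilde q(z)^2$ shows that $\mathbb E[I_ag_s^2]$ is a constant multiple of
$$\mathbb E\big[I_a\,\mathbb E(e^{s^\top Z}\mid U,X,A)\,e^{s^\top Z}\tilde q(Z)^2\big].$$
This is finite for small $s$ by the inequalities of Hölder and Jensen. Thus $g_s\in\mathcal H$ for small $s$, and $f(X)g_s\perp\mathcal M$ for every bounded $f$.

For $\nu\in\mathcal K_a$ we obtain $\mathbb E[\nu f(X)e^{s^\top Z}]=0$ for all $s$ near zero. Uniqueness of Laplace transforms yields $\mathbb E[\nu\mid Z,X]=0$. Since $\nu$ is supported on one arm, $\nu=0$. ∎

## C Two auxiliary lemmas

Expectations of Banach-valued maps are Bochner integrals. We use two facts about bounded strongly measurable maps $l$ and $k$.

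**(F1)** Every infinite-dimensional subspace of $L^2$ contains unit vectors $e$ with $\|\mathbb E[el]\|$ arbitrarily small. To see this, approximate $l$ in $L^2$ by a simple function and take $e$ orthogonal to the indicators of its level sets.

**(F2)** On $[0,1]$, given finitely many integrable functions, there is a $\pm1$-valued $\rho$ orthogonal to all of them with $\|\mathbb E[\rho l]\|$ and $\|\mathbb E[\rho k]\|$ arbitrarily small. To see this, add to the list the indicators of the level sets of simple approximations to $l$ and $k$. Lyapunov's convexity theorem gives a set $B$ carrying exactly half of the integral of each listed function. Take $\rho=2\mathbb I_B-1$.

Let $\mathbb L,\mathbb K$ be Banach spaces, with $\iota\in\mathbb L^*$ and $\iota'\in\mathbb K^*$. Let $l^0:[0,1]\to\mathbb L$ and $k^0:[0,1]\to\mathbb K$ be bounded and strongly measurable, with $\iota(l^0)=\iota'(k^0)=1$ almost everywhere. Let $\mathfrak F$ be the set of all pairs $(l,k)$ with these same properties and with
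$$\mathbb E[\phi(l)\psi(k)]=\mathbb E[\phi(l^0)\psi(k^0)]\qquad(\phi\in\mathbb L^*,\ \psi\in\mathbb K^*).\tag{3}$$
Under the essential supremum norm, $\mathfrak F$ is a complete metric space. Its definition is symmetric in $l$ and $k$.

**Lemma 1.** *Let $\Phi\subset\mathbb L^*$ be a linear subspace. Suppose $\mathbb K$ is infinite-dimensional and $\{\mathbb E[\phi(l^0)k^0]:\phi\in\Phi\}$ is dense in $\mathbb K$. Then $\{\phi(l):\phi\in\Phi\}$ is dense in $L^2[0,1]$ for all $(l,k)$ in a dense $G_\delta$ subset of $\mathfrak F$.*

*Proof.* If $r,s$ are bounded scalar functions with $\mathbb Er=\mathbb Es=\mathbb E[rs]=0$, then
$$(l,k)\mapsto\big(l+r\,\mathbb E[sl],\ k-s\,\mathbb E[rk]\big)\tag{4}$$
maps $\mathfrak F$ into itself. Indeed, the normalizations are preserved because $\iota(\mathbb E[sl])=\mathbb Es=0$ and $\iota'(\mathbb E[rk])=\mathbb Er=0$. In (3), the two cross terms cancel, and the remaining new term is a multiple of $\mathbb E[rs]$.

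For bounded $v$ and $t>0$, let $O_{v,t}$ be the set of $(l,k)\in\mathfrak F$ such that $\|\phi(l)-v\|_2<2t$ for some $\phi\in\Phi$. This set is open. By Baire's theorem and separability of $L^2[0,1]$, it suffices to show that it is dense.

Fix $(l,k)\in\mathfrak F$ and $\delta>0$. By (3), $\{\mathbb E[\phi(l)k]:\phi\in\Phi\}$ is dense in $\mathbb K$. In particular, $\{\phi(l):\phi\in\Phi\}$ is infinite-dimensional. We make three choices in order.

1. A dense subspace meets every closed affine hyperplane in a dense subset. Apply this to $\{\iota'=\mathbb Ev\}$, which contains $\mathbb E[vk]$. We obtain $\phi_0\in\Phi$ such that $r=v-\phi_0(l)$ satisfies $\mathbb Er=0$ and $\|\mathbb E[rk]\|<t\delta$. Put $\delta'=\delta\min\{1,t/(1+\|r\|_\infty)\}$.
2. By (F1), choose $\phi_1\in\Phi$ such that $e=\phi_1(l)$ has $\|e\|_2=1$, is orthogonal to $1,v,\phi_0(l)$, and satisfies $\|\mathbb E[el]\|<\delta'$.
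3. By (F2), choose a $\pm1$-valued $\rho$ orthogonal to $1,v,\phi_0(l),e$, with $\|\mathbb E[\rho l]\|<\delta'$ and $\|e\|_\infty\|\mathbb E[\rho k]\|<\delta$.

Apply (4) first with the pair $(\rho,e)$ and then with the pair $(r,\rho/t)$:
$$l_1=l+\rho\,\mathbb E[el],\qquad k_1=k-e\,\mathbb E[\rho k],$$
$$l_2=l_1+t^{-1}r\,\mathbb E[\rho l_1],\qquad k_2=k_1-t^{-1}\rho\,\mathbb E[rk_1].$$
We have $\mathbb E[\rho l_1]=\mathbb E[\rho l]+\mathbb E[el]$ and $\mathbb E[rk_1]=\mathbb E[rk]$. Hence $\|l_2-l\|_\infty\le3\delta$ and $\|k_2-k\|_\infty\le2\delta$.

The orthogonality relations give $\phi_0(l_2)=\phi_0(l)$ and $\phi_1(l_2)=e+\rho+r/t$. Therefore
$$(\phi_0+t\phi_1)(l_2)=v+t(e+\rho).$$
Since $\|e+\rho\|_2=\sqrt2$, the pair $(l_2,k_2)$ lies in $O_{v,t}$. ∎

We now return to the setting of Section 3.1. Let $\langle\cdot,\cdot\rangle$ denote the inner product under $P_W$ or $P_{Z,A}$, and let $p$ be the density of $Q$ with respect to $P_W\otimes P_{Z,A}$.

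**Lemma 2.** *Let $Q$ be the design of a regular model satisfying Assumptions 1, 2 and 4, with $\dim L^2(U)=\infty$ and $n_U,k_U\ge c>0$. There is a dense $G_\delta$ set $\mathcal R\subset\mathcal M^\infty\times\mathcal M^\infty$, invariant under adding constants to either coordinate, with the following property.*

*Let $(b_1,b_{-1})\in\mathcal R$ and $\bar b_a=\langle1,b_a\rangle$. Let $\xi(W)$ have mean zero, and suppose*
$$\Big\|\sum_a|b_a-\bar b_a|\Big\|_\infty<c,\qquad\|\xi\|_\infty\big(1+\max_a|\bar b_a|\big)<c.\tag{5}$$
*Then some regular model with design $Q$ and outcomes in $\{-1,1\}$ satisfies Assumptions 1–4 with $h=0$, and has*
$$\mathbb E[Y(a)\mid W,Z,A]=\xi(W)\,b_a(Z,A)/p(W,Z,A),\qquad a=\pm1.\tag{6}$$

*Proof.* **Step 1: the ambient spaces.** Put $T^*g=\mathbb E[g\mid W]$. In the given model,
$$Tf=\mathbb E[\langle f,n_U\rangle k_U],\qquad T^*g=\mathbb E[\langle g,k_U\rangle n_U].$$
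By Assumption 4, the functions $\langle f,n_U\rangle$ are dense in $L^2(U)$. By Assumption 2, so are the functions $\langle g,k_U\rangle$ with $g\in I_a\mathcal H$, for each $a$.

Consequently, $\mathcal M^\infty$ is the $L^\infty$-closure of $\{\mathbb E[vk_U]:v\in L^2(U)\}$. Likewise, for each $a$, $T^*(I_a\mathcal H)$ is dense in the $L^\infty$-closure $\mathcal E$ of $\{\mathbb E[vn_U]:v\in L^2(U)\}$. Both spaces are infinite-dimensional, because completeness makes $v\mapsto\mathbb E[vk_U]$ and $v\mapsto\mathbb E[vn_U]$ injective.

The image of $k_U$ in $L^\infty/\mathcal M^\infty$ has zero integral over every event determined by $U$. Hence $k_U\in\mathcal M^\infty$ almost surely. In the same way, $n_U\in\mathcal E$ almost surely.

**Step 2: the set $\mathcal R$.** Let $\mathcal R$ consist of the pairs for which, for both $a$, the closure of
$$\Gamma_a=\{(T^*g,\langle g,b_1\rangle,\langle g,b_{-1}\rangle):g\in I_a\mathcal H\}$$
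contains $(0,1,0)$ and $(0,0,1)$. By Step 1, $\Gamma_a$ is then dense in $\mathcal E\times\mathbb R^2$. Invariance under constants follows from $|\langle g,1\rangle|\le\|T^*g\|_\infty$.

For fixed $a$ and $j$, the pairs for which $\Gamma_a$ has a point at distance less than $1/j$ from $(0,1,0)$ form an open set. To see that it is dense, fix $(b_1,b_{-1})$ and $\delta>0$. The functions $\langle g,k_U\rangle$ with $g\in I_a\mathcal H$ and $\langle g,b_1\rangle=\langle g,b_{-1}\rangle=0$ form an infinite-dimensional space. By (F1), one such $g$ has $\|\langle g,k_U\rangle\|_2=1/\delta$ and $\|T^*g\|_\infty<1/j$.

Choose $u$ with $k_u\in\mathcal M^\infty$ and $|\langle g,k_u\rangle|\ge1/\delta$. Adding $k_u/\langle g,k_u\rangle$ to $b_1$ changes it by $O(\delta)$ and produces the point $(T^*g,1,0)$. The same argument applies to $(0,0,1)$. By Baire's theorem, $\mathcal R$ is a dense $G_\delta$ set.

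**Step 3: an initial representation.** Let $\sigma_1,\sigma_{-1}$ be independent fair signs, independent of $U$. Define
$$l^0=(n_U,\ \bar b_1+\sigma_1,\ \bar b_{-1}+\sigma_{-1})\in\mathcal E\times\mathbb R^2,\qquad k^0=k_U+\sum_a\sigma_a(b_a-\bar b_a)\in\mathcal M^\infty.$$
This pair is separably valued, so its law can be realized on $[0,1]$. Form $\mathfrak F$ with $\iota(n,m_1,m_{-1})=\langle1,n\rangle$ and $\iota'(k)=\langle1,k\rangle$. By (3), every element $((n,m_1,m_{-1}),k)$ of $\mathfrak F$ satisfies
$$\mathbb E[\langle f,n\rangle k]=Tf,\qquad\mathbb E[m_ak]=b_a.\tag{7}$$

**Step 4: completeness.** Apply Lemma 1 to the functionals $l\mapsto\langle f,n\rangle$. Its hypothesis holds because the range of $T$ is dense in $\mathcal M^\infty$. For each $a$, apply it again with the roles of $l$ and $k$ exchanged, to the functionals $k\mapsto\langle g,k\rangle$ with $g\in I_a\mathcal H$. Its hypothesis then holds because $\Gamma_a$ is dense in $\mathcal E\times\mathbb R^2$.

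Intersecting the three dense $G_\delta$ sets gives an element of $\mathfrak F$, arbitrarily close to $(l^0,k^0)$, for which
$$\{\langle f,n\rangle:f\in L^2(W)\}\ \text{ and }\ \{\langle g,k\rangle:g\in I_a\mathcal H\},\ a=\pm1,\ \text{ are dense in }L^2[0,1].\tag{8}$$
By (5), we may take it so close that $n$ and $k$ are bounded below by a positive constant and $|\xi m_a|\le n$.

**Step 5: the model.** Let the new confounder $U'$ be uniform on $[0,1]$. Given $U'$, draw $W$ and $(Z,A)$ independently, with densities $n_{U'}$ and $k_{U'}$. Given all these variables, draw $Y(1),Y(-1)\in\{-1,1\}$ independently, with means $\xi(W)m_a(U')/n_{U'}(W)$. Set $Y=Y(A)$.

Regularity and Assumption 1 hold by construction. Assumptions 2 and 4 follow from (8). Since $\xi$ has mean zero, $\mathbb E[Y(a)\mid U']=0$, so Assumption 3 holds with $h=0$. Finally, (7) gives
$$\mathbb E[f(W)g(Z,A)]=\langle g,Tf\rangle,\qquad\mathbb E[Y(a)f(W)g(Z,A)]=\langle f,\xi\rangle\langle g,b_a\rangle.$$
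Thus the design is $Q$ and (6) holds. ∎

The outcomes in Lemma 2 are binary, so the observed law depends on $(b_1,b_{-1})$ only through $I_1b_1$ and $I_{-1}b_{-1}$. Moreover, $\mathbb I\{d=a\}=(1+ad)/2$ and $\xi$ has mean zero, so
$$V(d)=\frac12\sum_a a\iint d\,\xi\,b_a\ dP_W\,dP_{Z,A}.\tag{9}$$

## D Proof of Theorem 2

**(ii) implies (i).** Take two models in the class with design $Q$ and the same observed law, and fix $a$. In either model, for bounded $f$,
$$b_f=\mathbb E[Y(a)f(W)\mid Z,A]=\mathbb E[vk_U],\qquad v=\mathbb E[Y(a)f(W)\mid U].$$
By Assumption 4, $v$ is an $L^2$-limit of functions $\langle f',n_U\rangle$. Since $k_U$ is bounded, $b_f\in\mathcal M^\infty$.

The two versions of $b_f$ agree on $A=a$, so their difference $\Delta_f$ lies in $\mathcal K_a^\infty$. For $f=1$ the difference is zero, because both versions equal $Th(\cdot,a)$ by Appendix A.

Let $1,f_1,f_2,\dots$ be an orthonormal basis of $L^2(W)$ consisting of bounded functions. By Parseval's identity in $L^2(P_W\otimes P_{Z,A})$, the two values of $\mathbb E[Y(a)\mathbb I\{d=a\}]$ differ by
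$$\frac a2\sum_{j\ge1}\int f_j(w)\,\mathbb E[d(w,Z,A)\Delta_{f_j}(Z,A)]\,dP_W(w).$$
Every term vanishes by (ii).

**(i) implies (ii).** Suppose (ii) fails for some $\nu\in\mathcal K_a^\infty$. Then there is a bounded $\xi$ with mean zero and $\iint d\,\xi\,\nu\,dP_W\,dP_{Z,A}\ne0$. Also $\dim L^2(U)=\infty$ by Proposition 1(a), since $\nu\neq0$.

Rescale $\xi$ and $\nu$ to be small. By Baire's theorem, there are pairs $(b_1,b_{-1})\in\mathcal R$ arbitrarily close to zero that remain in $\mathcal R$ when $\nu$ is added to $b_a$. We may therefore assume that both pairs satisfy (5).

Lemma 2 gives two models. They have the same observed law because $I_a\nu=0$. By (9), their values of $V(d)$ differ by $\frac a2\iint d\,\xi\,\nu\,dP_W\,dP_{Z,A}\neq0$.

**The statement about $\tau$.** If both spaces vanish, then every $\Delta_f$ is zero and $\tau$ is identified.

Otherwise, take $\nu\in\mathcal K_a^\infty$ with $\mathbb P(\nu>0)>0$. Since $L^2(U)$ is infinite-dimensional, Assumption 4 provides a set $B$ with $0<P_W(B)<1$. Let $d(w,z)=1$ when $w\in B$ and $\nu(z,-a)>0$, and let $d(w,z)=-1$ otherwise. This $d\in\mathcal D$ violates (ii). Thus $V(d)=\mathbb E[Y(-1)]+\mathbb E[\tau\,\mathbb I\{d=1\}]$ is not identified. As $\mathbb E[Y(-1)]$ is identified by $h$, the function $\tau$ is not. ∎

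## E Proof of Theorem 3

**The design.** Choose orthonormal bases $1,f_1,f_2,\dots$ of $L^2(\lambda_W)$ and $1,e_1,e_2,\dots$ of $L^2(\lambda_Z)$ consisting of bounded functions. In the non-atomic case, take $f_1$ and $e_1$ to be $\pm1$-valued. Let $1,u_1,u_2,\dots$ be the Walsh basis of $L^2[0,1]$, whose members are $\pm1$-valued.

Choose indices $1\le i(j)<j$ for $j\ge2$, so that every positive integer occurs infinitely often, and set $e_{i(1)}=0$. Define
$$\delta_j=\frac1{j\|e_j\|_\infty},\qquad g_j(Z,A)=\delta_je_j(Z)+I_{-1}e_{i(j)}(Z).$$
Choose $\epsilon_j>0$ decreasing so quickly that
$$\sum_j\epsilon_j(\|f_j\|_\infty+\|g_j\|_\infty)\le\frac\eta2,\qquad\sum_{j>i}\epsilon_j\le\frac{\epsilon_i\delta_i}2\quad\text{for all }i.\tag{10}$$
Let $U$ be uniform on $[0,1]$. Given $U$, let $W$ and $(Z,A)$ be independent with densities
$$n_U=1+\sum_j\epsilon_ju_j(U)f_j,\qquad k_U=1+\sum_j\epsilon_ju_j(U)g_j$$
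relative to $\lambda_W$ and to the product of $\lambda_Z$ with the uniform law on $\mathcal A$. These reference measures are then the marginals, and the model is regular with $c=1-\eta/2$. Adjoining an independent $X\sim\lambda_X$ defines $Q_0$.

**The assumptions.** Each $g_j(\cdot,a)$ has mean zero. So $\mathbb P(A=a\mid U)=1/2$, and Assumption 5 holds with $q=2$. For $v=v_0+\sum_jv_ju_j\in L^2[0,1]$,
$$\mathbb E[v\mid W]=v_0+\sum_j\epsilon_jv_jf_j,\qquad\mathbb E[v\mid Z,A]=v_0+\sum_j\epsilon_jv_jg_j.$$
Orthonormality gives Assumption 4, and also Assumption 2 for $a=1$. If the second expression vanishes on $A=-1$, then $v_0=0$ and
$$\epsilon_i\delta_iv_i=-\sum_{j:\,i(j)=i}\epsilon_jv_j\qquad(i\ge1).$$
By (10), $\sup_i|v_i|\le\frac12\sup_i|v_i|<\infty$. Hence $v=0$, and Assumption 2 holds for $a=-1$ as well.

**The spaces $\mathcal K_a^\infty$.** We have $Tf_j=\epsilon_j^2g_j$. Letting $j\to\infty$ with $i(j)=i$ shows that $I_{-1}e_i\in\mathcal M^\infty$ for every $i$. Subtracting such functions from $g_j$ gives $I_1e_j\in\mathcal M^\infty$. With $\mathcal G$ the $L^\infty$-closed span of the $e_j$, it follows that
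$$\mathcal M^\infty=\mathbb R\oplus\mathcal M_0,\qquad\mathcal M_0=I_1\mathcal G\oplus I_{-1}\mathcal G,\qquad I_ae_j\in\mathcal K_{-a}^\infty.$$

**Part (a).** Sufficiency is Theorem 1(b). For necessity, suppose $V(d)$ is identified at $Q_0$. Fix $a,i,j$ and a measurable set $B$ of values of $X$.

Construct two models as in Appendix D, with $\xi$ and $\nu$ small multiples of $f_i$ and $I_ae_j$. Adjoin the independent variable $X$ and multiply the conditional outcome means by $\mathbb I\{X\in B\}$. The resulting models satisfy Assumptions 1–5 and have the same observed law. Their values of $V(d)$ must agree, so
$$\int_B\iint d(x,w,z,a)f_i(w)e_j(z)\,d\lambda_W\,d\lambda_Z\,d\lambda_X=0.$$
Hence, for almost every $x$, the function $d(x,\cdot,\cdot,a)$ is orthogonal to all products $f_ie_j$. It therefore equals $\alpha(w)+\beta(z)$ almost everywhere, for some functions $\alpha$ and $\beta$.

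A sum of two independent nondegenerate random variables has at least three points in its support, whereas $d$ takes two values. So $\alpha$ or $\beta$ is constant. Let $\pi(x)=1$ if $d(x,\cdot,\cdot,a)=\int d\,d\lambda_W$ almost everywhere, and let $\pi(x)=0$ otherwise. Put $d_z=\operatorname{sign}\int d\,d\lambda_W$ and $d_w=\operatorname{sign}\int d\,d\lambda_Z$. These functions are measurable by Fubini's theorem, and
$$d(\cdot,\cdot,\cdot,a)=\pi d_z+(1-\pi)d_w\quad\text{almost everywhere}.$$

**Part (b).** Since $\mathcal R$ is invariant under adding constants, $\mathcal R_0=\mathcal R\cap\mathcal M_0^2$ is a dense $G_\delta$ subset of $\mathcal M_0^2$. Write the elements of $\mathcal M_0^2$ as $b_a=I_a\beta_a+I_{-a}\gamma_a$, with $\beta_a,\gamma_a\in\mathcal G$. Consider the continuous linear involution
$$J:(\beta_a,\gamma_a)\mapsto(\beta_a,\,-\gamma_a-2\beta_a),\qquad a=\pm1.$$
By Baire's theorem, $\mathcal R_0\cap J\mathcal R_0$ is dense in $\mathcal M_0^2$.

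Put $\theta=1-\eta<c$ and $\xi=\theta f_1$. Choose $b\in\mathcal R_0\cap J\mathcal R_0$ close to the point given by $\beta_a=0$ and $\gamma_a=a\theta e_1$. Both $b$ and $Jb$ then satisfy (5). Apply Lemma 2 to each and adjoin $X$. The two models have the same observed law, because $J$ fixes $\beta_1$ and $\beta_{-1}$.

For $d\in\mathcal D$, formula (9) gives, in the first model,
$$V(d)=\frac14\iiint d(x,w,z)\,\xi(w)\sum_aa\,(\beta_a+\gamma_a)(z)\ d\lambda_W\,d\lambda_Z\,d\lambda_X.$$
The map $J$ reverses the sign of $\beta_a+\gamma_a$, so $V'=-V$.

If $d\in\mathcal D^\Pi_{\mathcal{ZW}}$, then for each $x$ it depends on only one proxy. Both $\xi$ and $\beta_a+\gamma_a$ have mean zero, so $V(d)=0$.

Finally, take $d=f_1(W)e_1(Z)$. As $b$ approaches the chosen point, $V(d)$ tends to $\theta^2/2>1/2-\eta$. Choosing $b$ close enough completes the proof. ∎
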